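\documentclass[a4paper,oneside,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\clos}{\operatorname{clos}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[One dimensional perturbations and conjugations]{One dimensional
perturbations of unitaries, quasiaffine transforms of singular unitaries,
and conjugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gamal' proved that if a power bounded one dimensional perturbation $T$ of a
unitary operator is a quasiaffine transform of a singular unitary operator,
then $\sup_{n\geq0}\|T^{-n}\|\leq(2M^2+1)M^5$, where
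$M=\sup_{n\geq0}\|T^n\|$, and so $T$ is similar to a unitary operator.
A short elementary proof of a stronger statement is given: whether or not $T$
is power bounded, $T^{-1}=CTC$ for some conjugation $C$. In particular,
$\|T^{-n}\|=\|T^n\|$ for every $n$.
\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces below are complex and separable. We write
$\mathcal L(\mathcal H,\mathcal K)$ for the set of bounded linear operators
from $\mathcal H$ to $\mathcal K$, and abbreviate
$\mathcal L(\mathcal H,\mathcal H)$ to $\mathcal L(\mathcal H)$. For
$T\in\mathcal L(\mathcal H)$ and $R\in\mathcal L(\mathcal K)$, the notation
$T\prec R$ ($T$ is a {\it quasiaffine transform} of $R$) means that $YT=RY$
for some injective $Y\in\mathcal L(\mathcal H,\mathcal K)$ with dense range.
When $Y$ can be chosen invertible or unitary, we write $T\approx R$
({\it similarity}) or $T\cong R$ ({\it unitary equivalence}), respectively.
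A unitary operator is {\it singular} if its spectral measure is carried by a
set of Lebesgue measure zero. A {\it one dimensional perturbation} of an
operator $V$ is an operator $T$ with $\operatorname{rank}(T-V)\leq1$.
A {\it conjugation} is an antilinear isometry $C$ with $C^2=I$; by
polarization, it satisfies $(Cx,Cy)=(y,x)$.

An operator $T$ is {\it power bounded} when $M=\sup_{n\geq0}\|T^n\|$ is
finite. K\'erchy \cite{ke} asked whether a power bounded $T$ must be similar
to a singular unitary operator $U$ if $T\prec U$ and $U\prec T$. For positive
answers under additional assumptions on $U$, see \cite{g11} and the
references given there. In \cite{g20}, Gamal' placed the additional
assumption on $T$ instead. She proved that if $T$ is a power bounded one
dimensional perturbation of a unitary operator and $T\prec U$, then
\begin{equation}\label{old}
\sup_{n\geq0}\|T^{-n}\|\leq(2M^2+1)M^5
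\quad\text{ and }\quad T\approx U.
\end{equation}
Her proof shows that the unperturbed operator is singular by means of wave
operators, reduces to the cyclic case by triangulation, and represents the
intertwining operator as a multiplier between model spaces via Clark
measures. Positive and negative powers are then compared asymptotically along
a subsequence given by Wiener's theorem, with a separate argument for the
atomic part.

In the present paper, these steps are replaced by an exact symmetry between
$T$ and $T^{-1}$, obtained from the spectral theorem and differentiation of
measures. After passing to adjoints, as in \cite{g20}, one has $XU=TX$ with
$X$ of dense range. The operator $A=X^\ast X$ then has a commutator of rank at
most two with $U$. Once a unitary summand of $T$ is removed, this forces $A$
to commute with a conjugation that turns $U$ into $U^{-1}$, and $X$ carries
this conjugation over to the space of $T$.

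Commutators of rank two with singular unitary operators were studied, in
connection with averaged wave operators, by Kapustin \cite{kap}, Bessonov
\cite{be}, and Bessonov and Kapustin \cite{bk}. The two lemmas of Section 2
are versions of their results. For cyclic $U$, Lemma~\ref{phase} is a case of
\cite[Theorem 6.1]{kap}, as recalled in \cite{bk}, and Lemma~\ref{sym} is a
case of the Proposition in \cite{bk}. Short direct proofs are included, so
nothing from these papers is used. The natural conjugation of a model space
also underlies the asymptotic computation in \cite{g20}. The new step is the
application of the symmetry to $X^\ast X$, which gives the following result.

\medskip

{\bf Main Theorem.} {\it Let $T$ be a one dimensional perturbation of a
unitary operator, and let $T\prec U$ for a singular unitary operator $U$.
Then $T$ is invertible, and $T^{-1}=CTC$ for some conjugation $C$. Hence
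$$\|T^{-n}\|=\|T^n\|\quad\text{ for every } n\geq0.$$
If, in addition, $T$ is power bounded, then
$\sup_{n\geq0}\|T^{-n}\|=\sup_{n\geq0}\|T^n\|$ and $T\approx U$.}

\medskip

Since $M\geq1$, this contains \eqref{old}, with the bound $(2M^2+1)M^5$
replaced by the exact value $M$.

Section 2 contains the two lemmas on commutators. In Section 3, a conjugation
is constructed for a class of operators defined in terms of $T^\ast T-I$.
In Section 4, one dimensional perturbations of unitaries are shown to belong
to this class, and the Main Theorem follows.

Throughout, $\mathbb T$ is the unit circle, $m$ is Lebesgue measure on
$\mathbb T$ with $m(\mathbb T)=1$, $\chi(\zeta)=\zeta$ and $\one(\zeta)=1$
for $\zeta\in\mathbb T$, $U_\mu$ is multiplication by $\chi$ in $L^2(\mu)$,
and $P_{\mathcal M}$ is the orthogonal projection onto a subspace
$\mathcal M$.

\section{Commutators of rank two with unitary operators}

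In this section, the equation
\begin{equation}\label{comm}
U^\ast AU-A=(\cdot,e)e-(\cdot,f)f
\end{equation}
is considered for unitary $U$. We recall the theorem on differentiation of
measures \cite[Theorem 2.12 and Corollary 2.14]{mat}. Let $\nu$ be a finite
positive singular Borel measure on $\mathbb T$, and let $h\in L^1(\nu)$. Then,
for $\nu$-a.e.\ $\zeta$,
\begin{equation}\label{diff}
\frac1{\nu(\Delta)}\int_\Delta h\dd\nu\to h(\zeta)
\quad\text{ and }\quad
\frac{m(\Delta)}{\nu(\Delta)}\to0
\end{equation}
as the closed arc $\Delta$ centered at $\zeta$ shrinks to $\zeta$.

The next lemma is the only place where singularity is used.

\begin{lemma}\label{phase}
Suppose $U\in\mathcal L(\mathcal K)$ is a singular unitary operator, and
$A\in\mathcal L(\mathcal K)$ and $e,f\in\mathcal K$ satisfy \eqref{comm}.
Then $f=\varphi(U)e$ for a Borel function
$\varphi\colon\mathbb T\to\mathbb T$.
\end{lemma}

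\begin{proof}
Let $E$ be the spectral measure of $U$. The measure
$\nu=(E(\cdot)e,e)+(E(\cdot)f,f)$ is singular. Denote by $\alpha$, $\beta$,
$\gamma$ the densities of $(E(\cdot)e,e)$, $(E(\cdot)f,f)$, $(E(\cdot)e,f)$
with respect to $\nu$. Then $\alpha,\beta\geq0$ and $\alpha+\beta=1$
$\nu$-a.e.

Let $\Delta$ be an arc centered at $\zeta$, and let
$x\in E(\Delta)\mathcal K$. Then
$\|Ux-\zeta x\|\leq\pi m(\Delta)\|x\|$, and \eqref{comm} gives
$$\bigl||(x,e)|^2-|(x,f)|^2\bigr|
=|(AUx,Ux)-(A\zeta x,\zeta x)|\leq2\pi\|A\|\,m(\Delta)\|x\|^2.$$
For $x=E(\Delta)e$ we have $\|x\|^2\leq\nu(\Delta)$, and division by
$\nu(\Delta)^2$ yields
$$\biggl|\Bigl(\frac1{\nu(\Delta)}\int_\Delta\alpha\dd\nu\Bigr)^2
-\Bigl|\frac1{\nu(\Delta)}\int_\Delta\gamma\dd\nu\Bigr|^2\biggr|
\leq2\pi\|A\|\frac{m(\Delta)}{\nu(\Delta)}.$$
By \eqref{diff}, $\alpha=|\gamma|$ $\nu$-a.e. In the same way, the choice
$x=E(\Delta)f$ gives $\beta=|\gamma|$ $\nu$-a.e. Thus
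$\alpha=\beta=|\gamma|=1/2$ $\nu$-a.e. Take a unimodular Borel function
$\varphi$ equal to $2\overline\gamma$ $\nu$-a.e. Then
\[
\|\varphi(U)e-f\|^2
=\int_{\mathbb T}\bigl(\alpha+\beta-2\operatorname{Re}(\varphi\gamma)\bigr)
\dd\nu=0.\qedhere
\]
\end{proof}

\begin{lemma}\label{sym}
Suppose $\mu$ is a finite positive Borel measure on $\mathbb T$,
$\varphi\colon\mathbb T\to\mathbb T$ is a Borel function, and a self-adjoint
$A\in\mathcal L(L^2(\mu))$ satisfies \eqref{comm} with $U=U_\mu$, $e=\one$,
$f=\varphi$. Define a conjugation $J$ on $L^2(\mu)$ by
$Jh=\chi\varphi\overline h$. Then $JUJ=U^\ast$ and $JAJ=A$.
\end{lemma}

\begin{proof}
Conjugating by $J$ turns multiplication by $\psi\in L^\infty(\mu)$ into
multiplication by $\overline\psi$. In particular, $JUJ=U^\ast$.

Denote the right side of \eqref{comm} by $K$. Since $Je=Uf$ and $Jf=Ue$,
$$JKJ=(\cdot,Uf)Uf-(\cdot,Ue)Ue=-UKU^\ast.$$
Substituting $K=U^\ast AU-A$, we obtain
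$$U(JAJ)U^\ast-JAJ=UAU^\ast-A.$$
So the self-adjoint operator $D=JAJ-A$ commutes with $U=U_\mu$. It is
therefore multiplication by a real function, whence $JDJ=D$. On the other
hand, $JDJ=A-JAJ=-D$. Thus $D=0$.
\end{proof}

\section{Conjugations that intertwine an operator with its inverse}

In this section, the conjugation from Lemma~\ref{sym} is transferred along an
intertwining operator.

\begin{theorem}\label{conj}
Suppose $T\in\mathcal L(\mathcal H)$, $p,q\in\mathcal H$, and
\begin{equation}\label{defect}
T^\ast T-I=(\cdot,p)p-(\cdot,q)q.
\end{equation}
Suppose also that $U\in\mathcal L(\mathcal K)$ is a singular unitary operator,
$X\in\mathcal L(\mathcal K,\mathcal H)$, $XU=TX$, and
$\clos X\mathcal K=\mathcal H$. Then $T$ is invertible, and $T^{-1}=CTC$ for
some conjugation $C$ on $\mathcal H$.
\end{theorem}

\begin{proof}
Put $A=X^\ast X$, $e=X^\ast p$, and $f=X^\ast q$. Since
$U^\ast AU-A=X^\ast(T^\ast T-I)X$, equation \eqref{comm} holds. By
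Lemma~\ref{phase}, $f=\varphi(U)e$ with $|\varphi|=1$. Hence the reducing
subspace $\mathcal K_0=\bigvee_{n\in\mathbb Z}U^ne$ contains both $e$ and $f$.

\smallskip

{\it The case $\mathcal K_0=\mathcal K$.} By the spectral theorem, we may
assume that $\mathcal K=L^2(\mu)$, $U=U_\mu$, $e=\one$, and $f=\varphi$.
Let $J$ be the conjugation from Lemma~\ref{sym}. For $h\in\mathcal K$,
$$\|XJh\|^2=(AJh,Jh)=(JAh,Jh)=(h,Ah)=\|Xh\|^2.$$
Therefore $Xh\mapsto XJh$ is a well defined antilinear isometric involution
of $X\mathcal K$. It extends by continuity to a conjugation $C$ on
$\mathcal H$ with $CX=XJ$. For $R=CTC$ we have
$$RX=XJUJ=XU^{-1},\quad\text{ and so }\quad TRX=X=RTX.$$
As the range of $X$ is dense, $R=T^{-1}$.

\smallskip

{\it The general case.} Put
$\mathcal K_1=\mathcal K\ominus\mathcal K_0$,
$\mathcal H_1=\clos X\mathcal K_1$, and
$\mathcal H_0=\mathcal H\ominus\mathcal H_1$. Since
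$e,f\perp\mathcal K_1$, we have $p,q\in\mathcal H_0$. By \eqref{defect},
$T^\ast Ty=y$ for $y\in\mathcal H_1$, so $T$ is isometric on $\mathcal H_1$.
Since $TX\mathcal K_1=XU\mathcal K_1=X\mathcal K_1$, it follows that
$T\mathcal H_1=\mathcal H_1$, and then
$T^\ast\mathcal H_1=T^\ast T\mathcal H_1=\mathcal H_1$. Thus
$T=T_0\oplus T_1$ on $\mathcal H_0\oplus\mathcal H_1$, where $T_1$ is unitary
and $T_0$ satisfies \eqref{defect} with the same $p$ and $q$.

The operator
$X_0=P_{\mathcal H_0}X|_{\mathcal K_0}
\in\mathcal L(\mathcal K_0,\mathcal H_0)$
has dense range, because $P_{\mathcal H_0}X$ vanishes on $\mathcal K_1$.
Moreover, $X_0U|_{\mathcal K_0}=T_0X_0$ and
$X_0^\ast p=P_{\mathcal K_0}e=e$. So the first case applies to $T_0$,
$U|_{\mathcal K_0}$, $X_0$, and gives a conjugation $C_0$ with
$C_0T_0C_0=T_0^{-1}$. Finally, represent $T_1$ as multiplication by a
unimodular function in an $L^2$ space, and let $C_1$ be complex conjugation in
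that space. Then $C_1T_1C_1=T_1^{-1}$, and we take $C=C_0\oplus C_1$.
\end{proof}

\section{One dimensional perturbations of unitaries}

In this section, Theorem~\ref{conj} is applied to the adjoint of the operator
from the Main Theorem. First we note that the equality of norms is specific to
rank one.

\begin{example}
Let $h_1,h_2,h_3$ be an orthonormal basis of $\mathbb C^3$, and put
$Th_1=4h_2$, $Th_2=h_3/2$, $Th_3=h_1/2$. Since $T^3=I$, $T$ is similar to a
unitary operator on $\mathbb C^3$, which is singular. By continuity, there is
a unit vector $x$ with $\|Tx\|=1$. If $V$ is unitary and $Vx=Tx$, then
$\operatorname{rank}(T-V)\leq2$. However, $\|T\|=4$ and $\|T^{-1}\|=2$.
\end{example}

Two classical facts are needed, and only for the last assertion of the Main
Theorem. An invertible operator $T$ with
$\sup_{n\in\mathbb Z}\|T^n\|<\infty$ is similar to a unitary operator
\cite{szn}. If $W$ and $U$ are unitary and $W\prec U$, then $W\cong U$
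\cite[Proposition II.3.4]{sfbk}.

\medskip

{\bf Proof of the Main Theorem.} Put $S=T^\ast$. Then $S=V+(\cdot,v)u$, where
$V$ is unitary and $\|u\|=1$. For every $x$, the vectors $Sx$ and $Vx$ have
the same projection onto $\{u\}^\perp$. Therefore
$$\|Sx\|^2-|(Sx,u)|^2=\|x\|^2-|(Vx,u)|^2.$$
This says that $S$ satisfies \eqref{defect} with $p=S^\ast u$ and
$q=V^\ast u$.

Let $Y$ be an injective operator with $YT=UY$. Then $X=Y^\ast$ has dense
range, $XU^\ast=SX$, and $U^\ast$ is a singular unitary operator. By
Theorem~\ref{conj}, $S$ is invertible and $S^{-1}=CSC$ for a conjugation $C$.
Since $(CSC)^\ast=CS^\ast C$, taking adjoints gives $T^{-1}=CTC$. Hence
$T^{-n}=CT^nC$ and $\|T^{-n}\|=\|T^n\|$ for every $n\geq0$.

If $T$ is power bounded, it follows that
$\sup_{n\in\mathbb Z}\|T^n\|<\infty$, so $T\approx W$ for a unitary operator
$W$. Then $W\prec U$, whence $W\cong U$ and $T\approx U$. \qed

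\begin{thebibliography}{9}

\bibitem{be} R.~V. Bessonov, {\it The past and future wave operators on the
singular spectrum}, Zap. Nauchn. Sem. POMI {\bf 389} (2011), 5--20; English
transl.: J. Math. Sci. (N.Y.) {\bf 182} (2012), 587--594.

\bibitem{bk} R.~Bessonov and V.~Kapustin, {\it Averaged wave operators and
complex-symmetric operators}, arXiv:1504.03820.

\bibitem{g11} M.~F. Gamal', {\it On power bounded operators that are
quasiaffine transforms of singular unitaries}, Acta Sci. Math. (Szeged)
{\bf 77} (2011), no.~3--4; arXiv:1804.04200.

\bibitem{g20} M.~F. Gamal', {\it One-dimensional perturbations of unitaries
that are quasiaffine transforms of singular unitaries, and multipliers between
model spaces}, Studia Math. {\bf 251} (2020), 1--29.

\bibitem{kap} V.~V. Kapustin, {\it On wave operators on the singular
spectrum}, Zap. Nauchn. Sem. POMI {\bf 376} (2010), 48--63; English transl.:
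J. Math. Sci. (N.Y.) {\bf 172} (2011), 207--214.

\bibitem{ke} L.~K\'erchy, {\it Isometric asymptotes of power bounded
operators}, Indiana Univ. Math. J. {\bf 38} (1989), 173--188.

\bibitem{mat} P.~Mattila, {\it Geometry of sets and measures in Euclidean
spaces}, Cambridge Univ. Press, Cambridge, 1995.

\bibitem{szn} B.~Sz.-Nagy, {\it On uniformly bounded linear transformations in
Hilbert space}, Acta Sci. Math. (Szeged) {\bf 11} (1947), 152--157.

\bibitem{sfbk} B.~Sz.-Nagy, C.~Foias, H.~Bercovici, and L.~K\'erchy,
{\it Harmonic analysis of operators on Hilbert space}, 2nd ed., Springer,
New York, 2010.

\end{thebibliography}

\end{document}
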